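\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tD}{\widetilde\Delta}

\begin{document}

\title[Maximal green sequences and derived equivalences]{Maximal green sequences and derived equivalences of cluster-tilted algebras}
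\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we show that the minimal length of a maximal green sequence is not a derived invariant of cluster-tilted algebras. This answers a question of Garver, McConville and Serhiyenko. Given an acyclic quiver $\Delta$ and a tilting module $T$ without projective summands, we construct a cluster-tilted algebra $B_T$ whose quiver has one more vertex than $\Delta$. We prove that the derived category of $B_T$ does not depend on $T$, whereas the maximal green sequences of its quiver come from those of $\Delta$ that pass through $T$.

As a consequence, of two derived equivalent cluster-tilted algebras, one may have a maximal green sequence of linear length while the other has only sequences of exponential length, or none at all. The minimal length of a reddening sequence is not a derived invariant either. Finally, any two cluster-tilted algebras of the same type become derived equivalent after at most two vertices are added to each.
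\end{abstract}

\maketitle

\begin{figure}[h]
\[
\xymatrix@C22pt@R30pt{
a_1\ar[dr]_4 & z\ar[l]\ar[r] & b_1\ar[r] & b_2\ar[dll]^6\\
& v\ar[u]^6\ar[ur]^2
}
\qquad\qquad
\xymatrix@C22pt@R30pt{
a_1\ar[r] & z\ar[d]_6 & b_1\ar[l]\ar[r] & b_2\ar[dll]^6\\
& v\ar[ul]^2\ar[ur]^8
}
\]
\caption{Two quivers related by the mutation at $z$. The labels are multiplicities of arrows. The two cluster-tilted algebras are derived equivalent. A shortest maximal green sequence has length 9 on the left and length 10 on the right.}
\label{fig example}
\end{figure}

\section{Introduction}

In this paper, we compare the maximal green sequences of a quiver with the derived category of its cluster-tilted algebra. Our main result is that the derived category determines neither their minimal length nor their existence.

A maximal green sequence is a directed path from the source to the sink of the oriented exchange graph of a quiver $Q$. These sequences were introduced by Keller. Each of them factors the refined Donaldson--Thomas invariant of $Q$ into quantum dilogarithms, one for every step, and each gives a maximal chain of torsion classes, see the survey \cite{K2}. We write $\lmin(Q)$ for the smallest length of such a sequence, and $\lmin(Q)=\infty$ if there is none.

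If $Q$ is of mutation type $\mathbb{A}_n$ and has $t$ oriented 3-cycles, then $\lmin(Q)=n+t$ by \cite{CDRSW}. The same two numbers $n$ and $t$ classify the cluster-tilted algebras of type $\mathbb A$ up to derived equivalence \cite{BV}. Garver, McConville and Serhiyenko computed $\lmin$ in the types $\mathbb D$ and $\widetilde{\mathbb A}$, and they asked whether $\lmin(Q)=\lmin(Q')$ whenever the cluster-tilted algebras of $Q$ and $Q'$ are derived equivalent \cite{GMS}.

\subsubsection*{Main result}
The answer is negative. It stays negative if one asks only about existence, or if one replaces maximal green sequences by the more flexible reddening sequences, which the quiver of a cluster-tilted algebra always has. For a cluster-tilted algebra $B$ with quiver $Q$, put $\lmin(B)=\lmin(Q)$.

\begin{thm}\label{thm main}
\begin{itemize}
\item[(a)] For all $p,q\ge1$, there is a family of derived equivalent cluster-tilted algebras with $p+q+2$ simple modules on which $\lmin$ takes each of the values
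\[2p+2q+3+pq-xy,\qquad 1\le x\le p,\quad 1\le y\le q.\]
\item[(b)] For all $m\ge2$, there are derived equivalent cluster-tilted algebras $B,B'$ with $3m+2$ simple modules such that
\[\lmin(B)\le 8m+2\qquad\text{and}\qquad 2^m\le\lmin(B')<\infty.\]
\item[(c)] For $k\ge1$, let $Q_k$ be the quiver on the vertices $v,z,a_1,\dots,a_4$ with $12k-2$ arrows $v\to z$ and, for each $i$, one arrow $z\to a_i$ and $6k+2$ arrows $a_i\to v$. The $Q_k$ are the quivers of derived equivalent cluster-tilted algebras, and $Q_k$ has a maximal green sequence if and only if $k=1$.
\item[(d)] The oriented triangles with multiplicities $2$, $8k-2$, $8k+2$, where $k\ge1$, are the quivers of derived equivalent cluster-tilted algebras. Every reddening sequence of the $k$-th triangle has length at least $2k-1$.
\end{itemize}
\end{thm}

Figure~\ref{fig example} shows the case $(p,q)=(1,2)$ of part (a).

All four parts come from one construction. Let $\Delta$ be an acyclic quiver, and let $\tD$ be obtained from it by adding a source $v$ with two arrows to every other vertex. A tilting $\kb\Delta$-module $T$ gives a cluster-tilting object $T\oplus P(v)[1]$ in the cluster category of $\tD$. Let $B_T$ be its endomorphism algebra and $Q_T$ the quiver of $B_T$.

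\begin{thm}\label{thm construction}
Let $T$ range over the basic tilting $\kb\Delta$-modules without nonzero projective summands.
\begin{itemize}
\item[(a)] All the algebras $B_T$ are derived equivalent.
\item[(b)] The quiver $Q_T$ has a maximal green sequence of length $\ell+1$ if and only if $\Delta$ has a maximal green sequence of length $\ell$ that passes through $T$.
\end{itemize}
\end{thm}

It also follows that any two cluster-tilted algebras of the same type are quotients of derived equivalent cluster-tilted algebras with at most two additional vertices, see Corollary~\ref{cor stable}.

\subsubsection*{About the proof}
Our construction resembles an idea of Schiffler and Serhiyenko. In their reduction of dimer tree algebras to a single cycle, they meet mutations that need not be derived equivalences. They add a vertex by a one-point coextension, so that every nonzero path ending at the mutated vertex can be prolonged, and the mutation then becomes a derived equivalence \cite[Lemma 4.8 and proof of Theorem 4.12]{SS}. We obtain a similar effect at all vertices at once. A single new vertex, joined to every old one, removes the obstruction for all the modules $T$ simultaneously, see Section~\ref{sect derived}. Our algebras are not schurian, and where they argue on paths, we use a vanishing statement in the derived category.

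The new vertex also records the c-vectors of $T$, and its multiple arrows prescribe the route of every maximal green sequence, see Section~\ref{sect green}. In Section~\ref{sect proof}, we obtain Theorem~\ref{thm main} by choosing $\Delta$ and $T$.

\subsubsection*{Related work}
Derived equivalences of cluster-tilted algebras of types $\mathbb A$, $\widetilde{\mathbb A}$, $\mathbb E$ and $\mathbb D$ were studied in \cite{BV,Ba,BHL1,BHL2}, and Ladkani gave a criterion for a single mutation to induce a derived equivalence \cite{L}.

Muller showed that the existence of a maximal green sequence is not invariant under mutation \cite{M}. He compares an acyclic quiver with an oriented triangle. The two cluster-tilted algebras in that example are not derived equivalent, since only the first has finite global dimension \cite{KR}. The quivers in Theorem~\ref{thm main}(c) are mutation equivalent, so this part strengthens his result.

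The quiver $\tD$ is a triangular extension of $\Delta$. Maximal green sequences of such extensions were constructed in \cite{GM,CL}, and the fact that the connecting arrows mutate like c-vectors is used in \cite{CL,EN}. Theorem~\ref{thm construction}(b) combines this fact with two theorems of Br\"ustle, Hermes, Igusa and Todorov \cite{BHIT}.

\subsubsection*{Future directions}
All our examples are of wild type and have multiple arrows. We do not know whether $\lmin$ is a derived invariant among cluster-tilted algebras of Dynkin or Euclidean type, or among those whose quivers have no multiple arrows.

\section{Preliminaries}
We work over an algebraically closed field $\kb$, with finite-dimensional right modules, which we identify with representations. The projective, injective and simple modules at a vertex $i$ are $P(i)$, $I(i)$ and $S(i)$. For a module $M$, we write $\add M$ for the class of summands, and $\Fac M$ for the class of quotients, of finite direct sums of copies of $M$. Quivers are finite and have no loops or 2-cycles.

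\subsection{Green sequences}
The \emph{framed quiver} of $Q$ has an additional frozen vertex $i'$ and an arrow $i'\to i$ for each vertex $i$. A \emph{seed} of $Q$ is a quiver obtained from the framed quiver by mutations at non-frozen vertices. We identify seeds that differ by a renumbering of the non-frozen vertices.

The \emph{c-vector} $c_i\in\mathbb Z^{Q_0}$ of a non-frozen vertex $i$ of a seed has as its $j$-th coordinate the number of arrows $j'\to i$ minus the number of arrows $i\to j'$. It is nonzero, and by sign-coherence \cite{DWZ}, either $c_i\ge0$ or $c_i\le0$. The vertex is called \emph{green} in the first case and \emph{red} in the second.

Let $\omega$ be the skew-symmetric form on $\mathbb Z^{Q_0}$ such that $\omega(e_i,e_j)$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$ in $Q$. In any seed, the corresponding number is $\omega(c_i,c_j)$, and the mutation at a green vertex $k$ acts by
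\begin{equation}\label{eq mutation}
c_k\mapsto -c_k,\qquad c_i\mapsto c_i+\max\{\omega(c_k,c_i),0\}\,c_k\quad(i\ne k),
\end{equation}
see \cite{NZ}.

A sequence of vertices is \emph{reddening} if it mutates the framed quiver into a seed without green vertices. It is a \emph{maximal green sequence} if, in addition, every mutation takes place at a green vertex. Such a sequence is determined by the list of the c-vectors at which it mutates.

\begin{thm}\label{thm green}
\begin{itemize}
\item[(a)] \cite[Proposition 2.10]{BDP} The only seed without red vertices is the framed quiver, called the \emph{initial seed}. A seed without green vertices has c-vectors $c_i=-e_{\sigma(i)}$, where $\sigma$ is an isomorphism from its non-frozen part to $Q$. It is called the \emph{final seed}.
\item[(b)] \cite{BDP} If $(k_1,\dots,k_\ell)$ is a maximal green sequence of $Q$, then $(\sigma(k_\ell),\dots,\sigma(k_1))$ is a maximal green sequence of $Q^{\textup{op}}$. It has the same c-vectors in the reverse order.
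\item[(c)] \cite[Theorem 3]{BHIT} If $(k_1,\dots,k_\ell)$ is a maximal green sequence of $Q$, then the quiver $\mu_{k_1}Q$ has a maximal green sequence of length $\ell$ that begins with $k_2,\dots,k_\ell$.
\item[(d)] \cite[Theorem 4]{BHIT} A maximal green sequence never mutates at a vertex that is, at that moment, the source of a multiple arrow between non-frozen vertices.
\end{itemize}
\end{thm}

Many authors frame by arrows $i\to i'$. By part (b), this does not change the lengths of maximal green sequences.

\subsection{Cluster-tilted algebras and torsion classes}
Let $\Delta$ be an acyclic quiver with $n$ vertices and $H=\kb\Delta$. The \emph{cluster category} $\calc_H$ is the orbit category of $\cald^b(\modu H)$ by the functor $F=\tau^{-1}[1]$. Its basic cluster-tilting objects are the objects $T\oplus P[1]$ with $n$ pairwise non-isomorphic indecomposable summands, where $T$ is a module with $\Ext^1_H(T,T)=0$ and $P$ is a projective module with $\Hom_H(P,T)=0$ \cite{BMRRT}. If $P=0$, then $T$ is a tilting module. The endomorphism algebras of these objects are the \emph{cluster-tilted algebras of type $\Delta$}.

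\begin{thm}\label{thm dictionary}
\begin{itemize}
\item[(a)] \cite{BMR,BDP} The seeds of $\Delta$ are in bijection with the basic cluster-tilting objects of $\calc_H$. The bijection commutes with mutation, and it sends the initial seed to $H[1]$ and the final seed to $H$. The non-frozen part of a seed is the quiver of the corresponding cluster-tilted algebra.
\item[(b)] \cite{IT,N}, \cite[Section 5]{K2} Let $T_s\oplus P_s[1]$, $0\le s\le\ell$, be the objects along a maximal green sequence. The classes $\calt_s=\Fac T_s$ form a chain of torsion classes from $0$ to $\modu H$, and
\[\{M\in\calt_s\mid\Hom_H(\calt_{s-1},M)=0\}=\add N_s,\]
where $N_s$ is an indecomposable module whose dimension vector is the $s$-th c-vector of the sequence.
\end{itemize}
\end{thm}

In the situation of (b), we say that the sequence \emph{passes through} the modules $T_s$. The torsion submodules of a module $M\in\calt_t$ give a filtration
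\begin{equation}\label{eq filtration}
0=M_0\subset M_1\subset\dots\subset M_t=M\qquad\text{with } M_s/M_{s-1}\in\add N_s.
\end{equation}

\section{The algebras $B_T$}
In this section, we define our algebras and describe their quivers. Fix an acyclic quiver $\Delta$ with $n\ge1$ vertices. Let $\tD$ be the quiver obtained by adding a vertex $v$ and two arrows $v\to i$ for every vertex $i$ of $\Delta$. Thus $\tH=\kb\tD$ is the one-point extension of $H=\kb\Delta$ by the projective module $H\oplus H$.

We identify the $H$-modules with the $\tH$-modules that vanish at $v$. This identification preserves projectivity and extension groups. Hence the cluster-tilting objects of $\calc_{\tH}$ that contain $P(v)[1]$ are exactly the objects $T\oplus P[1]\oplus P(v)[1]$ with $T\oplus P[1]$ cluster-tilting in $\calc_H$.

\begin{definition}
A basic tilting $H$-module $T$ is \emph{projective-free} if it has no nonzero projective summand. For such a module, let
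\[B_T=\End_{\calc_{\tH}}(T\oplus P(v)[1]),\]
and let $Q_T$ be the quiver of $B_T$.
\end{definition}

For a seed $\Sigma$ of $\Delta$, let $\Sigma^v$ be the quiver obtained by merging all frozen vertices into a single ordinary vertex $v$ and doubling every arrow at $v$. If $\Sigma$ is the initial seed, then $\Sigma^v=\tD$.

\begin{lemma}\label{lem quiver}
Let $\Sigma$ be a seed of $\Delta$ and $k$ a non-frozen vertex.
\begin{itemize}
\item[(a)] In $\Sigma^v$, the vertices $k$ and $v$ are joined by a positive even number of arrows. These arrows start at $v$ if $k$ is green in $\Sigma$, and they end at $v$ if $k$ is red in $\Sigma$.
\item[(b)] We have $\mu_k(\Sigma^v)=(\mu_k\Sigma)^v$.
\item[(c)] If $\Sigma$ is the seed of $T$, then $Q_T=\Sigma^v$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is sign-coherence. Since all arrows between $k$ and the frozen vertices point the same way, the mutation at $k$ changes the arrows at every frozen vertex by the same linear rule. This gives (b). The mutation sequence that leads from $H[1]$ to $T$ in $\calc_H$ leads from $\tH[1]$ to $T\oplus P(v)[1]$ in $\calc_{\tH}$. So (c) follows from (b) and Theorem~\ref{thm dictionary}(a).
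\end{proof}

\section{A derived equivalence $\cald^b(\modu B_T)\cong\cald^b(\modu B_{T'})$}\label{sect derived}
In this section, we prove Theorem~\ref{thm construction}(a). We compare each $B_T$ with one dg algebra that does not involve $T$. Throughout the section, $\cald=\cald^b(\modu\tH)$, and both $\tau$ and $F=\tau^{-1}[1]$ refer to $\tH$.

\subsection{Recollections}
Let $Y$ be a bounded complex of finitely generated projective $\tH$-bimodules. The \emph{trivial extension} $A=\tH\ltimes Y$ is the dg algebra $\tH\oplus Y$ in which $Y$ is an ideal with $Y^2=0$. We denote its unbounded derived category by $\cald(A)$. The following lemma is a dg form of Rickard's argument for trivial extensions \cite{R2}.

\begin{lemma}\label{lem trivial}
Let $X\in\cald$ be a tilting complex such that $\Hom_\cald(X,X\otimes_{\tH}Y[i])=0$ for all $i\ne0$. Then $\cald(A)$ is triangle equivalent to the unbounded derived category of the algebra
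\[\End_\cald(X)\ltimes\Hom_\cald(X,X\otimes_{\tH}Y).\]
\end{lemma}
\begin{proof}
Represent $X$ by a bounded complex of finitely generated projective modules. Since $X$ and $\tH$ generate the same thick subcategory, $X\otimes_{\tH}A$ is a compact generator of $\cald(A)$. Its dg endomorphism algebra is
\[\Hom^\bullet_{\tH}(X,X)\oplus\Hom^\bullet_{\tH}(X,X\otimes_{\tH}Y),\]
with product $(a,e)(a',e')=(aa',(a\otimes1)e'+ea')$. By assumption, its cohomology is concentrated in degree zero, where it is the algebra in the statement. The result now follows from Keller's Morita theorem for dg algebras \cite{K1}.
\end{proof}

\subsection{The effect of the new vertex}
The next lemma is the reason for adding $v$. It has no analogue for the Auslander--Reiten translation of $H$.

\begin{lemma}\label{lem vanishing}
If $M$ and $N$ are $H$-modules, then $\Hom_{\tH}(\tau M,N)=0$.
\end{lemma}
\begin{proof}
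For an $\tH$-module $L$, consider the linear map
\[\varphi_L\colon L_v\longrightarrow\bigoplus_{v\to j}L_j\]
whose components are given by the arrows starting at $v$. If $i\ne v$, then every path from $v$ to $i$ has a unique first arrow, and so $\varphi_{I(i)}$ is bijective.

Let $P_1\to P_0\to M\to0$ be a minimal projective presentation and $\nu$ the Nakayama functor. Neither $P_0$ nor $P_1$ has $P(v)$ as a summand, so $\varphi_{\nu P_0}$ and $\varphi_{\nu P_1}$ are bijective. Since $\tau M$ is the kernel of $\nu P_1\to\nu P_0$, the map $\varphi_{\tau M}$ is bijective as well. There is an arrow from $v$ to every other vertex, and therefore $\tau M$ is generated by $(\tau M)_v$. As $N_v=0$, every morphism $\tau M\to N$ is zero.
\end{proof}

Put $S=S(v)=I(v)$. For a projective-free tilting $H$-module $T$, define
\[X_T=T\oplus S[-1]\in\cald.\]
We have $\tau P(v)=S[-1]$ in $\cald$. Hence $X_T$ is isomorphic to $T\oplus P(v)[1]$ in $\calc_{\tH}$, and
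\begin{equation}\label{eq FX}
FX_T=(\tau^{-1}T\oplus P(v))[1].
\end{equation}
Every indecomposable injective $\tH$-module is nonzero at $v$. So $T$ has no injective summand over $\tH$, and $\tau^{-1}T$ is a module.

\begin{lemma}\label{lem X}
The object $X=X_T$ has the following properties.
\begin{itemize}
\item[(a)] $X$ is a tilting complex.
\item[(b)] $\Hom_\cald(X,F^iX)=0$ for $i\ne0,1$.
\item[(c)] $\Hom_\cald(S[-1],FX)=0$.
\item[(d)] $\Hom_\cald(T,FX[i])=0$ for $i\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\tH$ is hereditary, $\Hom_\cald(M,N[i])=0$ for all modules $M,N$ and all $i\ne0,1$.

(a) The modules $T$ and $S$ have no self-extensions. As $S$ is injective and $T_v=0$, we have $\Hom_\cald(T,S[i])=0$ for all $i$. Also $\Hom_{\tH}(S,T)=0$, so $\Hom_\cald(S[-1],T[i])=0$ for $i\ne0$. The thick subcategory generated by $T$ contains all $H$-modules. Therefore the one generated by $X$ contains all simple $\tH$-modules, and it is equal to $\cald$.

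(b) By \eqref{eq FX}, if $j\ge1$ then $F^jX$ is a direct sum of objects $M[r]$ with $M$ a module and $r\ge j$. Hence $\Hom_\cald(X,F^jX)=0$ for $j\ge2$, and $\Hom_\cald(X,F^{-j}X)\cong\Hom_\cald(F^jX,X)=0$ for $j\ge1$.

(c) By \eqref{eq FX}, this space is $\Ext^2_{\tH}(S,\tau^{-1}T\oplus P(v))=0$.

(d) By \eqref{eq FX}, only the case $i=-1$ needs an argument. Submodules of $P(v)$ are projective and $T$ is projective-free, so $\Hom_{\tH}(T,P(v))=0$. Again because $T$ is projective-free, its translate in $\cald$ is the module $\tau T$. Thus $\Hom_\cald(T,\tau^{-1}T)\cong\Hom_{\tH}(\tau T,T)$, which is zero by Lemma~\ref{lem vanishing}.
\end{proof}

\subsection{The equivalence}
Lemma~\ref{lem trivial} does not apply to the functor $F$ itself, because the space $\Hom_\cald(S[-1],FX_T[-1])$ is nonzero. We therefore modify $F$ in a way that discards the summand $S[-1]$ in the first argument.

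\begin{proof}[Proof of Theorem~\ref{thm construction}(a)]
Let $J$ be the two-sided ideal of $\tH$ spanned by all paths other than the constant path at $v$. It is projective as a left and as a right module. The functor $\pi=-\otimes_{\tH}J$ is exact, and it sends a module $M$ to its submodule $\bigoplus_{i\ne v}M_i$. The inclusion $J\subset\tH$ gives a natural transformation $\iota\colon\pi\to\textup{id}$ of functors on $\cald$. Define
\[G=\RHom_{\tH}(J,-)\circ F.\]
Here $F=\RHom_{\tH}(D\tH,-)[2]$, where $D$ is the $\kb$-dual. The right modules $J$ and $D\tH$ are perfect, and the enveloping algebra of $\tH$ has finite global dimension. Hence $G\cong-\otimes_{\tH}Y$ for a bounded complex $Y$ of finitely generated projective bimodules. This complex depends only on $\Delta$.

Let $T$ be a projective-free tilting module, $X=X_T$ and $\Lambda=\End_\cald(X)$. By the definition of the orbit category and Lemma~\ref{lem X}(b),
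\[B_T\cong\Lambda\ltimes\Hom_\cald(X,FX),\]
where the bimodule structure is $a\cdot e\cdot b=F(a)\circ e\circ b$. Since $\pi T=T$ and $\pi S=0$, the morphism $\iota_X$ is the inclusion of the summand $T$ of $X$. By Lemma~\ref{lem X}(c), composition with $\iota_X$ gives the first of the isomorphisms
\[\Hom_\cald(X,FX)\cong\Hom_\cald(\pi X,FX)\cong\Hom_\cald(X,GX),\]
and the second is the adjunction. Both are isomorphisms of $\Lambda$-bimodules, by naturality. Moreover, Lemma~\ref{lem X}(d) shows that
\[\Hom_\cald(X,GX[i])\cong\Hom_\cald(T,FX[i])=0\qquad\text{for }i\ne0.\]
Thus Lemma~\ref{lem trivial} applies, and $\cald(B_T)\cong\cald(\tH\ltimes Y)$.

The right hand side is independent of $T$. Hence $\cald(B_T)\cong\cald(B_{T'})$ for any two projective-free tilting modules. Such an equivalence sends $B_T$ to a tilting complex over $B_{T'}$, so the bounded derived categories are equivalent too \cite{R1}.
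\end{proof}

\begin{corollary}\label{cor stable}
Let $C$ and $C'$ be cluster-tilted algebras of the same type $\Delta$. Then there are derived equivalent cluster-tilted algebras $B$ and $B'$ such that $C\cong B/BeB$ and $C'\cong B'/B'e'B'$, where $e$ and $e'$ are sums of at most two primitive idempotents. If $\Delta$ is connected and not Dynkin, then $e$ and $e'$ can be chosen primitive.
\end{corollary}
\begin{proof}
The quotient of a cluster-tilted algebra by an idempotent is cluster-tilted \cite{BMR}, and a cluster-tilted algebra is determined by its quiver \cite{BIRS}. So it suffices to obtain the quivers of $C$ and $C'$ by deleting vertices from those of $B$ and $B'$.

Suppose that $\Delta$ is connected and not Dynkin, and write $C=\End_{\calc_H}(U)$. The summands of $H\oplus H[1]$ are not $\tau$-periodic in $\calc_H$. After applying a large power of $\tau$ to $U$, we may therefore assume that $U$ is a projective-free tilting module $T$. In the same way, $C'$ comes from a projective-free tilting module $T'$. By Lemma~\ref{lem quiver}(c), the algebras $B_T$ and $B_{T'}$ are as required.

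In general, the quivers of $C$ and $C'$ are obtained by deleting $v$ from two quivers of the form $\Sigma^v$. These belong to cluster-tilted algebras of type $\tD$, and the first case applies to $\tD$.
\end{proof}

\section{Construction of the maximal green sequences}\label{sect green}
In this section, we reduce the study of maximal green sequences of $Q_T$ to the acyclic quiver $\Delta$. We then give a lower bound for their length and a method for constructing them.

\subsection{From $Q_T$ to $\Delta$}

\begin{proof}[Proof of Theorem~\ref{thm construction}(b)]
Let $(k_1,\dots,k_\ell)$ be a maximal green sequence of $\Delta$ that reaches $T$ after $t$ steps, and apply it to the framed quiver of $\tD$. By Lemma~\ref{lem quiver}, the non-frozen part at each stage is $\Sigma^v$, where $\Sigma$ is the current seed of $\Delta$, and the mutated vertex has no arrow to $v$. By \eqref{eq mutation}, the c-vector of $v$ remains $e_v$, and the other c-vectors are those of $\Sigma$. At the end, $v$ is the only green vertex, and it is a sink of $\Sigma^v$. Hence $(k_1,\dots,k_\ell,v)$ is a maximal green sequence of $\tD$. Applying Theorem~\ref{thm green}(c) $t$ times, we get a maximal green sequence of length $\ell+1$ of $\mu_{k_t}\cdots\mu_{k_1}\tD=Q_T$.

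Conversely, consider a maximal green sequence of $Q_T$ of length $\ell+1$. The number of arrows between $v$ and any other vertex of $Q_T$ is even, and every mutation preserves this property. Theorem~\ref{thm green}(d) therefore implies the following two rules for the non-frozen part.
\begin{itemize}
\item[(i)] When a vertex $k\ne v$ is mutated, there is no arrow $k\to v$.
\item[(ii)] When $v$ is mutated, no arrow starts at $v$.
\end{itemize}
By (i) and \eqref{eq mutation}, the c-vector of $v$ changes only when $v$ itself is mutated. So $v$ is mutated exactly once, its final c-vector is $-e_v$, and $\sigma(v)=v$. Write the sequence as $(i_1,\dots,i_r,v,j_1,\dots,j_t)$, with $r+t=\ell$.

Apply the mutations $i_1,\dots,i_r$ to the seed of $\Delta$ that corresponds to $T$. By Lemma~\ref{lem quiver} and (i), each of them takes place at a green vertex. By (ii), the resulting seed has no green vertex. We have thus found $r$ green mutations that lead from the seed of $T$ to the final seed of $\Delta$.

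By Theorem~\ref{thm green}(b), the quiver $Q_T^{\textup{op}}$ has a maximal green sequence that begins with $\sigma(j_t),\dots,\sigma(j_1),v$. The rules (i) and (ii) hold for this sequence too. Since the arrows are now reversed, they say that the mutations $\sigma(j_t),\dots,\sigma(j_1)$, applied to the seed of $T$, take place at red vertices and end at a seed without red vertices. This is the initial seed, by Theorem~\ref{thm green}(a). Read backwards, these are $t$ green mutations that lead from the initial seed to the seed of $T$. The two parts together form a maximal green sequence of $\Delta$ of length $\ell$ that passes through $T$.
\end{proof}

\subsection{A lower bound}
We call a nonzero module in $\Fac T$ \emph{minimal} if none of its nonzero proper submodules lies in $\Fac T$. Let $m(T)\in\mathbb N\cup\{\infty\}$ be the number of isomorphism classes of minimal modules.

\begin{lemma}\label{lem lower}
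If $T$ is a projective-free tilting module, then $\lmin(Q_T)\ge m(T)+n+1$.
\end{lemma}
\begin{proof}
Consider a maximal green sequence of $\Delta$ of length $\ell$ that reaches $T$ after $t$ steps. If $M$ is minimal, then every term of its filtration \eqref{eq filtration} is $0$ or $M$. So $M\in\add N_s$ for some $s\le t$, and by minimality $M\cong N_s$. This shows $t\ge m(T)$. The modules $T$ and $H$ have no common summand, and each mutation exchanges a single summand. Hence $\ell-t\ge n$. The lemma now follows from Theorem~\ref{thm construction}(b).
\end{proof}

\subsection{Inserting sinks and sources}
From now on, we write a maximal green sequence as its list of c-vectors, and we mark one of its seeds by a bar, as in
\[(c_1,\dots,c_t\mid c_{t+1},\dots,c_\ell).\]

\begin{lemma}\label{lem bar}
Suppose that the vectors to the left of the bar in a maximal green sequence of $\Delta$ satisfy the following conditions: their supports cover all vertices, and none of them is the dimension vector of an indecomposable projective module. Then the seed at the bar corresponds to a projective-free tilting module.
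\end{lemma}
\begin{proof}
Let $T\oplus P[1]$ be the object at the bar. Since $N_1,\dots,N_t\in\Fac T$, the module $T$ is nonzero at every vertex, and so $P=0$. If $T$ had a nonzero projective summand, then by \eqref{eq filtration} this summand would contain some $N_s$ with $s\le t$. As $H$ is hereditary, $N_s$ would be projective, a contradiction.
\end{proof}

The next lemma is a special case of the polygonal deformations studied in \cite{HI}.

\begin{lemma}\label{lem insert}
Let $j$ be a vertex of a quiver $Q$, and let $(c_1,\dots,c_t\mid c_{t+1},\dots,c_\ell)$ be a maximal green sequence of $Q\setminus\{j\}$. Each of the following operations produces a maximal green sequence of $Q$.
\begin{itemize}
\item[(a)] Suppose that $j$ is a sink and $\omega(c_s,e_j)\le1$ for all $s\le t$. Replace each $c_s$ with $s\le t$ and $\omega(c_s,e_j)=1$ by the pair $c_s,\,c_s+e_j$, and put $e_j$ immediately to the right of the bar.
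\item[(b)] Suppose that $j$ is a source and $\omega(e_j,c_s)\le1$ for all $s>t$. Replace each $c_s$ with $s>t$ and $\omega(e_j,c_s)=1$ by the pair $c_s+e_j,\,c_s$, and put $e_j$ immediately to the left of the bar.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $j$ is a sink, $\omega(c_s,e_j)\ge0$ for all $s$. It follows from \eqref{eq mutation} that $(e_j,c_1,\dots,c_\ell)$ is a maximal green sequence of $Q$. We move $e_j$ to the right, one step at a time.

Suppose that $e_j$ is followed by a vector $c$ with $\omega(c,e_j)\in\{0,1\}$. By \eqref{eq mutation}, both $e_j$ and $c$ are c-vectors of the seed that precedes the mutation at $e_j$. If $\omega(c,e_j)=0$, then their vertices are not adjacent, the two mutations commute, and we may replace $e_j,c$ by $c,e_j$. If $\omega(c,e_j)=1$, then their vertices are joined by a single arrow, and by the pentagon relation we may replace $e_j,c$ by $c,\,c+e_j,\,e_j$. After $t$ such steps, we obtain the sequence in the statement.

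(b) This follows from (a) and Theorem~\ref{thm green}(b).
\end{proof}

We call these operations \emph{inserting} $j$. If $j$ is incident to a single arrow and all coordinates of the $c_s$ are $0$ or $1$, then the hypothesis of the lemma holds, and all coordinates in the new sequence are again $0$ or $1$.

\section{Proof of Theorem~\ref{thm main}}\label{sect proof}
In each part, we fix an acyclic quiver $\Delta$ and exhibit projective-free tilting modules $T$. The algebras $B_T$ are then derived equivalent by Theorem~\ref{thm construction}(a). In this section, $\tau$ is the Auslander--Reiten translation of $H=\kb\Delta$.

\subsection{Part (a)}
Let $\Delta$ be the quiver
\[a_p\leftarrow\cdots\leftarrow a_1\leftarrow z\to b_1\to\cdots\to b_q,\]
so that $n=p+q+1$. For $0\le r\le p$ and $0\le s\le q$, let $M(r,s)$ be the indecomposable module with support $z,a_1,\dots,a_r,b_1,\dots,b_s$, and let $d(r,s)$ be its dimension vector. The only projective module among these is $M(p,q)$.

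Put $i=p+1-x$ and $j=q+1-y$. Start with the sequence $(e_z\mid\ )$ and insert the sinks $a_1,\dots,a_i,b_1,\dots,b_j$, in this order. The vectors to the left of the bar are now the $d(r,s)$ with $r\le i$ and $s\le j$, and the last of them is $d(i,j)$. Move the bar one step to the left, and insert the sinks $a_{i+1},\dots,a_p,b_{j+1},\dots,b_q$.

We obtain a maximal green sequence of $\Delta$ with $n$ vectors to the right of the bar. The vectors to the left of the bar are the $d(r,s)$ with $r<i$ or $s<j$, and their number is
\[t=(p+1)(q+1)-xy=n+pq-xy.\]
They include $d(p,0)$ and $d(0,q)$, but not $d(p,q)$. By Lemma~\ref{lem bar}, the bar marks a projective-free tilting module $T$, and Theorem~\ref{thm construction}(b) gives $\lmin(Q_T)\le t+n+1$.

By \eqref{eq filtration}, every nonzero module in $\Fac T$ is nonzero at $z$. On the other hand, every proper submodule of $M(r,s)$ vanishes at $z$. Therefore the $t$ modules $M(r,s)$ to the left of the bar are minimal. By Lemma~\ref{lem lower},
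\[\lmin(Q_T)=t+n+1=2p+2q+3+pq-xy.\]

For $(p,q)=(1,2)$, the seeds with $y=2$ and $y=1$ are reached by the mutation sequences $(z,a_1,b_1,b_2)$ and $(z,a_1,b_1,b_2,z)$. Applying them to $\tD$ gives the quivers of Figure~\ref{fig example}.

\subsection{Part (b)}
Let $\Delta$ have the vertices $z$ and $a_i,b_i,d_i$, for $1\le i\le m$, and the arrows
\[z\to a_i\leftarrow b_i\to d_i.\]
To shorten the notation, we denote the basis vector of a vertex by the vertex itself. The indecomposable projective modules have the dimension vectors $a_i$, $d_i$, $a_i+b_i+d_i$ and $z+a_1+\dots+a_m$.

The quiver $\Delta\setminus\{z\}$ has $m$ components, and the $i$-th one has the maximal green sequence
\[(b_i,\ b_i+a_i,\ b_i+d_i\mid b_i+a_i+d_i,\ d_i,\ a_i).\]
Concatenating first all left halves and then all right halves gives a maximal green sequence of $\Delta\setminus\{z\}$. Each of its vectors $c$ satisfies $\omega(z,c)\le1$, with equality for exactly $2m$ vectors to the right of the bar. Inserting the source $z$, we get a maximal green sequence of $\Delta$ of length $8m+1$. By Lemma~\ref{lem bar}, its bar marks a projective-free tilting module $T$. Hence $\lmin(Q_T)\le8m+2$.

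For the second module, start with $(z\mid\ )$ and insert the sinks $a_1,\dots,a_m$. To the left of the bar we obtain the $2^m$ vectors $z_I=z+\sum_{i\in I}a_i$, where $I\subset\{1,\dots,m\}$, and the last of them is $z_{\{1,\dots,m\}}$. Moving the bar one step to the left gives the sequence
\begin{equation}\label{eq star}
(\text{the }z_I\text{ with }I\ne\{1,\dots,m\}\ \mid\ z_{\{1,\dots,m\}},\ a_m,\dots,a_1).
\end{equation}
Now insert the sources $b_1,\dots,b_m$ and then the sinks $d_1,\dots,d_m$. Each of them is incident to a single arrow at the time of its insertion. The result is a maximal green sequence of $\Delta$ in which the vectors to the left of the bar are the $z_I$ with $I$ a proper subset, the $b_i$ and the $b_i+d_i$. Since $m\ge2$, Lemma~\ref{lem bar} applies. The bar marks a projective-free tilting module $T'$, and $\lmin(Q_{T'})<\infty$.

The proper submodules of the indecomposable module of dimension vector $z_I$ are direct sums of modules $S(a_i)$. By \eqref{eq filtration}, no nonzero such sum lies in $\Fac T'$. Hence $m(T')\ge2^m-1$, and Lemma~\ref{lem lower} gives $\lmin(Q_{T'})\ge2^m$.

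\subsection{Part (c)}
Let $\Delta$ be the quiver of type $\widetilde{\mathbb D}_4$ with arrows $z\to a_i$, for $1\le i\le4$. For every $k\ge1$, the module $T_k=\tau^{-k}H$ is a projective-free tilting module.

We first compute $Q_{T_k}$. The almost split sequences of the preprojective component show that the mutations at $a_1,\dots,a_4,z$ transform $\tau^{-k}H$ into $\tau^{-k-1}H$, for $k\ge0$. Consider $\Delta$ together with $\alpha>0$ arrows $a_i\to v$ for each $i$ and $\beta<4\alpha$ arrows $v\to z$, where a negative number stands for reversed arrows. These five mutations give a quiver of the same form, with $(\alpha,\beta)$ replaced by $(3\alpha-\beta,\,4\alpha-\beta)$. The final seed corresponds to $H$ and gives $(\alpha,\beta)=(2,-2)$. By induction, $T_k$ gives $(6k+2,\,12k-2)$. Thus $Q_{T_k}=Q_k$.

Consider the sequence \eqref{eq star} with $m=4$. The vectors to the right of the bar belong to the five indecomposable projective modules. So the torsion-free class at the bar is $\add H$, and the torsion class is
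\[\{M\mid\Hom_H(M,H)=0\}=\{M\mid\Ext^1_H(\tau^{-1}H,M)=0\}=\Fac T_1.\]
Hence this sequence passes through $T_1$, and $Q_1$ has a maximal green sequence.

Now let $k\ge2$. The class $\Fac T_k$ contains all regular modules, and it contains no module $\tau^{-j}P$ with $P$ indecomposable projective and $0\le j<k$. There are infinitely many pairwise non-isomorphic simple regular modules $R$ of dimension vector $2z+a_1+\dots+a_4$. A proper submodule of $R$ is preprojective of dimension at most 5. Since
\[\dim\tau^{-j}P(a_i)=3j+1\qquad\text{and}\qquad\dim\tau^{-j}P(z)=6j+5,\]
its indecomposable summands are among the $P(a_i)$, $P(z)$ and $\tau^{-1}P(a_i)$. None of these lies in $\Fac T_k$. Therefore every $R$ is minimal, and $m(T_k)=\infty$. By Lemma~\ref{lem lower}, the quiver $Q_k$ has no maximal green sequence.

\subsection{Part (d)}
Let $\Delta$ be the Kronecker quiver $z\rightrightarrows a$, and let $T_k=\tau^{-k}H$. With the notation of part (c), the mutations at $a$ and $z$ replace $(\alpha,\beta)$ by $(3\alpha-2\beta,\,2\alpha-\beta)$, provided that $\alpha>0$ and $\beta<2\alpha$. Starting from $(2,-2)$, we find that $Q_{T_k}$ is the oriented triangle with multiplicities $2$, $8k-2$, $8k+2$. It has a reddening sequence, because it is mutation equivalent to an acyclic quiver \cite{M}.

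Consider an oriented triangle with multiplicities $2\le n_1<n_2<n_3$. Two of its three mutations replace $n_1$ by $n_2n_3-n_1$ and $n_2$ by $n_1n_3-n_2$, respectively. We call them \emph{ascents}, and we call the third mutation the \emph{descent}. An ascent gives an oriented triangle in which the new multiplicity is larger than $n_3$, so the descent of the new triangle is the mutation at the same vertex. Hence, in a sequence that never mutates twice in a row at the same vertex, an ascent is followed only by ascents.

Let $R_j$ be the triangle with multiplicities $2$, $4j-2$, $4j+2$, so that $Q_{T_k}$ has the multiplicities of $R_{2k}$. For $j\ge3$, the descent of $R_j$ replaces $4j+2$ by $4j-6$ and gives the multiplicities of $R_{j-1}$.

Suppose that a shortest reddening sequence of $Q_{T_k}$ has length at most $2k-2$. It is nonempty, and it never mutates twice in a row at the same vertex. So it consists of $d\ge0$ descents, which lead to $R_{2k-d}$ with $2k-d\ge2$, followed by ascents. If it has only descents or only ascents, then it changes the largest multiplicity. If it has both, then the first ascent does not undo the last descent, so it replaces the multiplicity 2. From then on, all multiplicities are larger than 2. In each case, the resulting quiver is not isomorphic to $Q_{T_k}$. This contradicts Theorem~\ref{thm green}(a), and the proof is complete. \qed

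\end{document}
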